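\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Di}{\lozenge}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Logl}{\mathrm{Log}_{<1}}
\newcommand{\Logg}{\mathrm{Log}_{>1}}
\newcommand{\ax}[1]{\mathrm{#1}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\pp}{{\perp\perp}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{Axiomatizing the distance logics of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give complete axiomatizations of the nearness and farness logics of the real line, the uni-modal logics of the relations ``distance less than 1'' and ``distance more than 1''. The nearness logic is obtained from KTB by adding two infinite families of formulas and four further formulas. These express convexity, connectedness, and the behavior of endpoints of intervals. The farness logic is axiomatized by translations of the same formulas, the usual axioms for its universal modality, and one new axiom. The proofs rest on a structure theorem: the components of the canonical frame of the nearness logic are, on each finite subset, proper circular-arc graphs. We also show that the nearness logic of the line has no axiomatization in finitely many variables, has the finite model property, and is coNP-complete.
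\end{abstract}

\section{Introduction}

A metric space $X$ becomes a Kripke frame once we decide which distances count as accessible. The formulas valid when $x$ is related to $y$ iff $d(x,y)<1$ form the \emph{nearness logic} $\Logl(X)$. Those valid when $x$ is related to $y$ iff $d(x,y)>1$ form the \emph{farness logic} $\Logg(X)$.

Modal languages for distance were developed in \cite{KSSWZ,WZ,KWZ,Kutz}, where the class of all metric spaces is axiomatized in a number of signatures. For the nearness modality alone the answer is KTB, the logic of reflexive symmetric frames. The axiomatization problem for more specific spaces goes back to \cite{WZ,KWZ}.

Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West \cite{AGHSW} found that a single distance modality detects the dimension of $\R^n$ and separates $\R$ from $\Q$. They proved that $\Logg(\R)$ is not finitely axiomatizable, and expected the same of $\Logl(\R)$. Harding and Shapirovsky \cite{HS} recently axiomatized classes of connected metric spaces, and pointed out that no complete axiomatization was known for these logics of Euclidean spaces. The two logics of the line are decidable by \cite{HR}, so they have recursive sets of axioms for trivial reasons. What has been missing is a list of geometric principles from which all their laws follow.

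In this paper we provide such a list. We show that
\[
\Logl(\R)\;=\;\ax{KTB}+\{\ax{Cyc}_n\mid n\geq 3\}+\{\ax{Con}_n\mid n\geq 1\}+\{\ax{Claw},\ax{Side},\ax{End}_1,\ax{End}_2\}.
\]
The formulas $\ax{Cyc}_n$, $\ax{Claw}$ and $\ax{Side}$ reflect that a set of the form $\Box P$ meets each unit ball in an interval. The formulas $\ax{Con}_n$ say that these intervals are connected, and the last two say that an interval has only one point at each end. From this we derive an axiomatization of $\Logg(\R)$. Both results are in the original uni-modal language and use only the standard rules. We also confirm the expectation of \cite{AGHSW}, in the stronger form that infinitely many variables are needed. Higher dimensions are not treated here.

The difficulty is that the language cannot tell left from right. A p-morphism can wrap the line around a circle or fold it at a point, and it can fold different parts of a pattern at different places. The canonical frame contains all of these behaviors. We control them by showing that each of its components can be arranged on a circle, using Tucker's description of proper circular-arc graphs \cite{Tucker}. We then locate the folds and undo them. Related work in graph theory is \cite{HHP}, on locally surjective homomorphisms of finite loopless proper interval graphs.

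The second section fixes notation, and the third introduces the axioms and proves them sound. The fourth describes the canonical frame. The fifth builds a model on the line and ends with the completeness theorem for nearness, Theorem~\ref{thm:near}. The sixth proves the completeness theorem for farness, Theorem~\ref{thm:far}. The seventh contains Theorem~\ref{thm:nfa} on the number of variables, and further properties of the nearness logic. The last section has a summary and some open problems.

\section{Preliminaries}

We use standard facts about canonical models and p-morphisms, for which see \cite{BDV}. The symbols $\Di$ and $\Box$ also denote the operators on subsets of a frame. When a valuation is fixed, we identify a formula with the set where it is true.

\subsection{Boxes}

All our frames are symmetric. We write $x\perp y$ if $x$ and $y$ are \emph{not} related, and put
\[
Z^\perp\,=\,\{x\mid x\perp z\text{ for all }z\in Z\}\,=\,\Box\neg Z,\qquad z^\perp=\{z\}^\perp .
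\]
Then $Z\subseteq Z^\pp=\Box\Di Z$. A set of the form $Z^\perp$ is a \emph{box}. Boxes are closed under intersection, and each box $A$ satisfies $A=A^\pp$. We say $u$ \emph{dominates} $y$ if $u^\perp\subseteq y^\perp$. In this case every box containing $u$ contains $y$. A point $w$ is \emph{universal} if $w^\perp=\emptyset$.

A \emph{graph} is a reflexive symmetric frame. In a graph we write $x\sim y$ for related points and call them \emph{adjacent}. The set $N(x)$ of points adjacent to $x$ is the \emph{ball} of $x$. The \emph{complement} of the graph has the relation $\perp$ as its edges.

\subsection{Umbrella orders}

An \emph{umbrella order} is a graph with a linear order such that $a\leq b\leq c$ and $a\sim c$ imply $a\sim b$ and $b\sim c$. These are the orderings of Roberts' indifference graphs \cite{Roberts}. Every subset of $\R$ with the nearness relation is an example. In an umbrella order, balls and connected components are convex. A \emph{cut} is a division of a linear order into a non-empty lower part and a non-empty upper part. We compare cuts with points, and with each other, in the evident way.

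\begin{lemma}\label{lem:convex}
In an umbrella order, each box meets each ball in a convex set.
\end{lemma}

\begin{proof}
Let $a<b<c$ lie in $N(x)$, and let $z\sim b$. If $z\leq a$ then $z\sim a$, and if $z\geq c$ then $z\sim c$. Otherwise $z$ lies between $x$ and one of $a,c$, and is adjacent to that point. So $N(b)\subseteq N(a)\cup N(c)$.
\end{proof}

\subsection{Proper circular-arc graphs}

A finite graph is a \emph{proper circular-arc graph} if it is the intersection graph of a family of closed arcs of a circle, none properly containing another. Loops are ignored when naming graphs. The \emph{tent} consists of a triangle $a,b,c$ and three vertices $a',b',c'$, where $a'$ is joined only to $b,c$, and so on cyclically. The \emph{net} is a triangle with a pendant vertex at each corner. Starting from the tree with edges
\[
v_1z_1,\quad z_1y,\quad yz_2,\quad z_2v_2,\quad yb,
\]
we obtain graphs $T_1,T_2,T_3,T_4$ by adding a vertex $z$ and joining it, respectively, to
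\[
\{b\},\qquad\{z_1,z_2\},\qquad\{v_1,y,v_2\},\qquad\{v_1,y,v_2,b\}.
\]

\begin{theorem}[Tucker \cite{Tucker}; see {\cite[Theorem 2.1]{CWY}}]\label{thm:tucker}
A finite graph is a proper circular-arc graph iff it has none of the following as an induced subgraph:
\begin{enumerate}
\item the net;
\item the tent, or a cycle of length at least 4, together with an isolated vertex;
\item the complement of an even cycle of length at least 6;
\item the complement of the graph formed by an odd cycle and an isolated vertex;
\item the complement of $T_1$, $T_2$, $T_3$ or $T_4$.
\end{enumerate}
\end{theorem}

\section{The axioms}

In this section $\Di$ is the nearness modality. The letters $A,B,C,A_i,B_i$ abbreviate formulas $\Box p$ with pairwise distinct variables $p$, so they range over boxes, and $r$ is a further variable. The first three kinds of axioms concern convexity. In the third, $Y$ stands for $r\wedge A_1\wedge A_2\wedge B_1\wedge B_2$.
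\begin{align*}
\ax{Cyc}_n:\quad&\neg\bigwedge_{i\in\Z/n\Z}\Di\Big(A_i\wedge A_{i+1}\wedge\bigwedge_{j\neq i,i+1}\neg A_j\Big)\\
\ax{Claw}:\quad&\neg\Big(\Di(A_1\wedge A_2\wedge A_3)\wedge\bigwedge_{i=1}^3\Di\big(A_i\wedge\bigwedge_{j\neq i}\neg A_j\big)\Big)\\
\ax{Side}:\quad&\Di(A_1\wedge A_2)\wedge\Di(\neg A_1\wedge\neg A_2)\wedge\bigwedge_{i=1}^2\Di(A_i\wedge B_i\wedge\neg B_{3-i}\wedge\Di Y)\;\to\;\Di r
\end{align*}
Next is connectedness. With $U=A_1\vee\dots\vee A_n$ and $V=B_1\vee\dots\vee B_n$, put
\[
\ax{Con}_n:\quad \Box(C\to U\vee V)\wedge\Di(C\wedge U)\wedge\Di(C\wedge V)\;\to\;\Di(C\wedge U\wedge V).
\]
A connectedness formula in one variable was used in \cite{AGHSW} to separate $\R$ from $\Q$.

The last two axioms concern endpoints. For a formula $\alpha$, put
\[
\ax{Sur}(\alpha)\,=\,E\wedge r\wedge\Di(E\wedge\neg r),\qquad\text{where }E=A\wedge\Box\Di(\alpha\wedge\neg A).
\]
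On the line, $\Box\Di P$ is the closure of $P$ with its gaps of length less than 2 filled in. So $\ax{Sur}(\alpha)$ says that $A$ shares more than an endpoint with the set obtained in this way from $\alpha\setminus A$. This forces $\alpha\setminus A$ to surround the current point. With $H=\Box\Di(A\vee B)$, put
\begin{align*}
\ax{End}_1:\quad&\ax{Sur}(C\wedge\neg B)\wedge\Di(A\wedge B)\;\to\;\Box(B\to C)\\
\ax{End}_2:\quad&\ax{Sur}(H)\wedge\Box(H\to\Di B)\;\to\;B.
\end{align*}

\begin{definition}
$L$ is the least normal logic containing KTB, the formulas $\ax{Cyc}_n$ for $n\geq3$, the formulas $\ax{Con}_n$ for $n\geq1$, and $\ax{Claw}$, $\ax{Side}$, $\ax{End}_1$, $\ax{End}_2$.
\end{definition}

\begin{proposition}\label{prp:sound}
$L\subseteq\Logl(\R)$. All the axioms other than the $\ax{Con}_n$ are also valid in $\Q$.
\end{proposition}

\begin{proof}
In $\R$, boxes are closed and $C\cap N(x)$ is an interval, which gives $\ax{Con}_n$. The remaining arguments apply to both $\R$ and $\Q$, and use Lemma~\ref{lem:convex} throughout.

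Suppose $\ax{Cyc}_n$ fails, with witnesses $x_i$. Since $A_j$ contains $x_{j-1},x_j$ and no other witness, these two are consecutive among the witnesses. So the least witness has two immediate successors, which is absurd. If $\ax{Claw}$ fails, two of the last three witnesses lie on the same side of the first one, and the nearer of them belongs to the box of the other. This is also a contradiction.

Suppose $\ax{Side}$ fails at $x$. Choose $d\in N(x)\cap A_1\cap A_2$, witnesses $v_1,v_2$ for the last two conjuncts, and $y_i\in Y\cap N(v_i)$. Then $y_i\notin N(x)$, and $A_i$ contains the interval between $d$ and $y_i$. Since $A_1\cup A_2$ does not contain $N(x)$, the points $y_1,y_2$ are on the same side of $x$, say the right. Thus $x<v_1,v_2<y_1$, and $v_1,v_2,y_1\in N(v_1)$. The larger of $v_1,v_2$ is then in both $B_1$ and $B_2$, contrary to its choice.

For the last two axioms, suppose $\ax{Sur}(\alpha)$ is true at $y$, and let $P=(\alpha\setminus A)^\pp$. We claim that
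\begin{equation}\label{eq:sur}
\text{there are $u_1<y<u_2$ in $\alpha\setminus A$ with $[u_1,u_2]\subseteq P$.}
\end{equation}
Indeed, $y$ is one of two adjacent points $a<b$ of $A\cap P$, and $[a,b]\subseteq A\cap P$. Take $z\in(a+1,b+1)$. It is adjacent to $b\in P$, so it has a neighbor $u_2\in\alpha\setminus A$. Then $u_2>a$, hence $u_2>b$. Both $b$ and $u_2$ lie in $P\cap N(z)$, so $[b,u_2]\subseteq P$. We find $u_1$ symmetrically.

Under the premise of $\ax{End}_1$ we have $P\subseteq C$ and $u_1,u_2\notin A\cup B$. The convex sets $A\cap N(y)$ and $B\cap N(y)$ intersect, and the first contains $y$. So both lie in $(u_1,u_2)\subseteq C$.

Under the premise of $\ax{End}_2$ we have $[u_1,u_2]\subseteq H$. Suppose $y\notin B$. Then $y$ has a neighbor $d\in B^\perp$, and the premise gives $d\notin H$. Say $d>u_2$. As $d\notin H$, it has a neighbor $z\in(A\cup B)^\perp$. No point of $H$ is adjacent to $z$, so $z\geq u_2+1$. As $u_2\notin A$, it has a neighbor $c\in A^\perp$, and $c\geq y+1$ because $y\in A$. Thus $d<c<z$, where $d,z$ are adjacent points of $B^\perp$. Hence $c\in A^\perp\cap B^\perp$, which contradicts $u_2\in H$.
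\end{proof}

\section{The structure of the canonical frame}

Here is an outline of this section. The convexity axioms let us arrange a component of the canonical frame on a circle, and we unwind the circle into an umbrella order. The connectedness axioms show that two boxes can abut without overlapping only at special cuts, called pinches. The endpoint axioms restrict the places where the frame can be folded.

We need only a few properties of the canonical frame. We list them, since they will be used for a different frame in Section~6.

\begin{definition}
A \emph{space} is a connected graph $F$ with a modal algebra of \emph{admissible} subsets such that
\begin{enumerate}
\item the axioms of $L$ are true under all valuations in admissible sets;
\item distinct points are separated by an admissible set, and whenever $x\perp z$ there is an admissible $Z$ with $z\in Z$ and $x\in Z^\perp$;
\item balls are compact in the topology generated by the admissible sets.
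\end{enumerate}
\end{definition}

Each connected component of the canonical frame of $L$, with its definable sets, is a space. Fix a space $F$. By a box of $F$ we now mean $Z^\perp$ for an admissible $Z$. Condition 2 implies that balls are closed, and that
\begin{equation}\label{eq:tight}
\text{if $Y,Z$ are finite and $Y\subseteq Z^\perp$, there is a box $A$ with $Y\subseteq A\subseteq Z^\perp$.}
\end{equation}
In particular, on any given finite set, $z^\perp$ agrees with a box.

\subsection{The round cover}

\begin{proposition}\label{prp:pca}
Every finite induced subgraph of $F$ is a proper circular-arc graph.
\end{proposition}

\begin{proof}
We exclude the graphs of Theorem~\ref{thm:tucker}, using \eqref{eq:tight} to treat the sets $z^\perp$ as boxes. By $\ax{Cyc}_3$, no ball contains three points each of which has a neighbor adjacent to neither of the other two. So no ball contains three pairwise non-adjacent points, and no triangle has such private neighbors. This excludes the net.

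For item 2 we argue as in \cite[Lemma 2.3]{CWY}. Let $J$ be the cycle or the tent. As $F$ is connected, there are $x\sim y$ at distances 2 and 1 from $J$. By the previous paragraph $Q=N(y)\cap J$ is a clique, and so is $(N(q)\cap J)\setminus Q$ for each $q\in Q$. If $J$ is a cycle, $Q$ must be an edge, and the triangle $Q\cup\{y\}$ has private neighbors. If $J$ is the tent, then up to symmetry $Q=\{a,c,b'\}$ or $Q=\{b'\}$. In the first case the triangle $y,a,c$ has private neighbors $x,c',a'$. In the second, the triangle $b',a,c$ has private neighbors $y,c',a'$.

In the complement of a cycle of length $2n\geq6$, the even vertices lie in one ball, and the sets $z^\perp$ with $z$ odd refute $\ax{Cyc}_n$. In item 4, with a cycle of length $m$, the cycle lies in the ball of the extra vertex. The sets $i^\perp$ meet it in the pairs $\{i-1,i+1\}$, and since $m$ is odd they refute $\ax{Cyc}_m$.

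In the complement of $T_1$, the points $y,v_1,v_2,z$ lie in one ball, and $z_1^\perp,z_2^\perp,b^\perp$ refute $\ax{Claw}$. In the other three cases $\ax{Side}$ fails at $b$. Take $B_i=z_i^\perp$, and take $r$ with $y\in r\subseteq b^\perp$. For $T_2$ let $A_i=z_i^\perp$, and for $T_3,T_4$ let $A_1=A_2=z^\perp$. The first conjunct is witnessed by $z$ for $T_2$ and by $v_1$ otherwise. The second is witnessed by $z_1$, and the last two by $v_1,v_2$ together with $y$.
\end{proof}

\begin{proposition}\label{prp:round}
There are a linear order on $F$ and a relation $\sim$ on the lexicographic product $\wF=\Z\times F$ with the following properties. The graph $\wF$ is an umbrella order, the shift $\tau(k,x)=(k+1,x)$ is an automorphism with $s\not\sim\tau s$ for all $s$, and the projection $\wF\to F$ is a p-morphism.
\end{proposition}

\begin{proof}
For a finite proper circular-arc graph, take a representation in which no arc is the whole circle. Lift the arcs to intervals of the line and order these by their left endpoints, breaking ties periodically. This gives the required structure. In the presence of the other conditions, the last one says that $x\sim y$ in $F$ iff $(0,x)\sim(k,y)$ for some $k\in\{-1,0,1\}$. So each instance of each condition involves finitely many points, and the general case follows from Proposition~\ref{prp:pca} and propositional compactness.
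\end{proof}

We call $\wF$ the \emph{round cover}. It need not be connected. Reversing its order gives another round cover, so our arguments have mirror images. The projection is one-to-one on cliques. For points of $\wF$, the relation $\sim$ refers to $\wF$, while $\perp$, domination, and membership in subsets of $F$ refer to their projections. Put
\[
s^*\,=\,\{z\mid s<z<\tau s,\ z\not\sim s,\ z\not\sim\tau s\}.
\]
This set projects bijectively onto $s^\perp$, and $z\in s^*$ iff $\tau s\in z^*$. The umbrella property gives two facts:
\begin{align}
&\text{if $s\leq s'$, $z\leq z'$, $z'\in s^*$ and $z\in s'^*$, then $[z,z']\subseteq m^*$ for all $m\in[s,s']$;}\label{eq:band}\\
&\text{if $s\sim s'$ and $z\in s^*$, then $z\in s'^*$ iff $z\perp s'$.}\label{eq:lift}
\end{align}
For \eqref{eq:band}, an edge from $m$ to a point of $[z,z']$ would give $s'\sim z$, and an edge from such a point to $\tau m$ would give $z'\sim\tau s$. For \eqref{eq:lift}, note that $s'<z<\tau s'$.

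Points $s,s'$ are \emph{linked} if $s^*\cap s'^*\neq\emptyset$. By \eqref{eq:band}, linked points remain linked when they are moved toward each other. A \emph{pinch} is a cut of $\wF$ such that no point below it is linked to a point above it.

\subsection{Consequences of connectedness}

\begin{lemma}\label{lem:con}
Let $u<v$ be adjacent linked points of $\wF$. Let $P,Q$ be boxes with $u\in P$, $v\in Q$ and $[u,v]\subseteq P\cup Q$. Then $[u,v]$ meets $P\cap Q$.
\end{lemma}

\begin{proof}
Suppose not, so that $u\notin Q$ and $v\notin P$. Call a neighbor $x$ of $u$ \emph{bad} if it lies in both or in neither of $P,Q$. Then $x\notin[u,v]$. We claim that some point of $u^*\cap v^*$ is adjacent in $F$ to $x$.

Otherwise $u^*\cap v^*\subseteq x^*$ by \eqref{eq:lift}. Fix $z\in u^*\cap v^*$, and suppose $x>v$. Let $z'\in v^*$. If $z'\leq z$, then $z'\in u^*$ by \eqref{eq:band}, so $z'\in x^*$. If $z'\geq z$, then $z'\in x^*$ by \eqref{eq:band} applied to $v\leq x$. Thus $v$ dominates $x$, and $x\in Q$. Also $x\notin P$ by Lemma~\ref{lem:convex}. So $x$ is not bad. If $x<u$, the same argument shows that $u$ dominates $x$ and that $x\notin Q$. The claim follows.

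By the claim and \eqref{eq:tight}, each bad point is outside some box containing $u$ and $v$. The bad points project onto a closed subset of a ball. By compactness, one box $C$ contains $u,v$ and no bad point. Then $\ax{Con}_1$ fails at $u$.
\end{proof}

\begin{lemma}\label{lem:univ}
If $F$ is the union of two cliques, it has a universal point.
\end{lemma}

\begin{proof}
We may assume that the cliques $X,Y$ are disjoint and non-empty. Choose $x$ whose ball meets both. If there is no universal point, then by \eqref{eq:tight} each point lies in a box contained in some $z^\perp$, and hence contained in $X$ or in $Y$. Finitely many such boxes cover $N(x)$. They refute some $\ax{Con}_n$ with $C=F$.
\end{proof}

\subsection{Folds}

\begin{definition}
A \emph{fold} is a tuple $(u,y,y',c)$ of points of $F$ such that $u^\perp\neq\emptyset$, the points $y,y'$ are distinct, adjacent, and dominated by $u$, and $c\perp y$, $c\perp y'$, $c\sim u$.
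\end{definition}

For example, the image of the line under $x\mapsto|x|$ has the fold $(0.3,\,0.1,\,0.2,\,1.25)$.

\begin{lemma}\label{lem:fold}
Let $(u,y,y',c)$ be a fold.
\begin{enumerate}
\item If $z\sim u$ and $N(y)$ meets $c^\perp\cap z^\perp$, then $u$ dominates every $v\in N(y)\cap z^\perp$.
\item If $z\perp u$, $v\in z^\perp\subseteq N(v)$, and $v^\perp\cap y^\perp\subseteq u^\perp$, then $v^\perp\subseteq y^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be an admissible set containing $y$ and not $y'$. If $y,y'\in A\subseteq c^\perp$ and $u\in\alpha$, then $u\in\alpha\setminus A$, so $\ax{Sur}(\alpha)$ is true at $y$.

For the first statement, let $a\in N(y)\cap c^\perp\cap z^\perp$, and suppose $z_0\in u^\perp\setminus v^\perp$. Choose boxes with
\[
y,y',a\in A\subseteq c^\perp,\qquad a,v\in B\subseteq z^\perp,\qquad u\in C\subseteq z_0^\perp .
\]
Then $u\in C\setminus B$ and $v\in B\setminus C$, so $\ax{End}_1$ fails at $y$.

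For the second, suppose $v'\in v^\perp\setminus y^\perp$. Choose boxes with
\[
y,y'\in A\subseteq c^\perp\cap z^\perp,\qquad v\in B\subseteq v'^\perp\cap z^\perp .
\]
Since $(A\cup B)^\perp\subseteq v^\perp\cap y^\perp\subseteq u^\perp$, we have $u\in H$. Also $H\subseteq z^\perp\subseteq N(v)\subseteq\Di B$, while $y\notin B$. So $\ax{End}_2$ fails at $y$.
\end{proof}

We use the first statement in the following form.

\begin{lemma}\label{lem:star}
Let $u<y\leq a<v$ in $\wF$, with $u\sim a$ and $y\sim v$. Suppose $(u,y,y',c)$ projects to a fold, $a\perp c$, and $a,v$ are linked. Then $u$ dominates $v$.
\end{lemma}

\begin{proof}
Lift $c$ to $a^*$ and take $z\in a^*\cap v^*$. If $z\leq c$, then $c\in v^*$ by \eqref{eq:band}, so we may assume $z\geq c$. If $z\perp u$, then $z\in u^*$ by \eqref{eq:lift}, and then $c\in u^*$ by \eqref{eq:band}, which is false. So $z$ is adjacent to $u$ in $F$, and Lemma~\ref{lem:fold}(1) applies.
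\end{proof}

\subsection{Bands}

A \emph{band} is a connected bipartite relation $\perp$ between two non-empty linear orders, its \emph{sides}, with the following property: if $x\leq x'$, $z\leq z'$, $x\perp z'$ and $x'\perp z$, then $\perp$ holds on all of $[x,x']\times[z,z']$. This is the strong ordering of \cite{SBS}. Each $x^\perp$ is convex, and its lower and upper ends are weakly increasing in $x$. A band is \emph{nested} if the sets $x^\perp$, for $x$ in one side, are linearly ordered by inclusion. The same then holds for the other side.

\begin{proposition}\label{prp:pinch}
Suppose $\wF$ has a pinch.
\begin{enumerate}
\item $F$ is the union of two cliques, and so has a universal point.
\item Each component of the complement of $F$ that has an edge is a band. Its sides lift to convex cliques of $\wF$, and no cut inside a side is a pinch.
\item A component that contains a fold is nested.
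\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be a pinch. The points between $t$ and $\tau t$ form a copy of $F$. Let $X$ consist of those that are at most $z$ for some $z\in s^*$ with $s<t$, and let $Y$ be the rest. Suppose $a<b$ are points of this copy with $b\in a^*$. If $b\in X$, take $s,z$ as in the definition of $X$. Then \eqref{eq:band} gives $b\in s^*$, so $s$ is linked to $a$ across $t$, which is impossible. Also $a\in(\tau^{-1}b)^*$, so $a\in X$. Thus $X$ and $Y$ are cliques of $F$, and Lemma~\ref{lem:univ} gives a universal point.

By \eqref{eq:band}, each component with an edge is a band with sides in $X$ and $Y$. Connectedness and \eqref{eq:band} show that its sides are convex and that each cut inside a side separates two linked points. If $x<x'$ are in one side, then $x'$ lies below the non-empty set $x^*$, so $x\sim x'$ in $\wF$. This proves the second statement.

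Let $(u,y,y',c)$ be a fold. Its points lie in one component, with $u,y,y'$ in one side. Reversing the order if necessary, assume that $c$ is above $u^\perp$. Then $u<y$, and $u^\perp,y^\perp$ have the same lower end. Let $\Lambda$ be the convex set of points $x$ of this side for which $x^\perp$ has that lower end. If $\Lambda$ is the whole side, the band is nested. Otherwise some $a\in\Lambda$ is linked to some $v\notin\Lambda$ in this side.

Suppose $v$ is above $\Lambda$. We may assume $a\geq y$, and then $c\in y^\perp\subseteq a^\perp$. By Lemma~\ref{lem:star}, $u$ dominates $v$. This is impossible, as $v^\perp$ begins later than $u^\perp$.

Suppose $v$ is below $\Lambda$. Then $v^\perp$ contains a point below $y^\perp$, and by convexity it also contains some $z\in u^\perp$. The set $z^\perp$ is a clique containing $v$, and $v^\perp\cap y^\perp\subseteq u^\perp$ since $v<u<y$. This contradicts Lemma~\ref{lem:fold}(2).
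\end{proof}

\section{Completeness for the nearness logic}

Fix a space $F$ and a finite family $\Psi$ of admissible sets. The \emph{type} of a point is the set of members of $\Psi$ that contain it. Let $\clB$ consist of the boxes $\psi^\perp$ and $\psi^\pp$ for $\psi\in\Psi$.

A \emph{cover} is a connected umbrella order $S$ with a p-morphism $f$ onto $F$. As before, we regard subsets of $F$ as subsets of $S$ by taking preimages. Each component of $\wF$ is a cover. We identify two conditions under which a cover can be turned into a model on the line, and then find a cover that satisfies them.

\subsection{Cells and rods}

Let $S$ be a cover. A \emph{run} of $P\in\clB$ is a maximal convex subset of $S$ contained in $P$. A cut is an \emph{opening} if it is the lower end of a run, and a \emph{closing} if it is the upper end of a run. A bounded interval is covered by finitely many balls, so by Lemma~\ref{lem:convex} it contains finitely many openings and closings. These cuts therefore divide $S$ into a sequence of \emph{cells}, indexed by an interval of $\Z$. A cell is \emph{thin} if it is a single point with an opening just below it and a closing just above it.

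For a closing $t$, let $\sigma t$ be the upper end of the set of points that are adjacent to some point below $t$. We call $(t,\sigma t)$ a \emph{rod}. Rods will be given length 1.

\begin{lemma}\label{lem:rod}
If $t$ closes a run of $P$, then $\sigma t$ opens a run of $P^\perp$. There are points between $t$ and $\sigma t$, and none of them is in $P\cup P^\perp$. The map $\sigma$ is an order-isomorphism from the closings to the openings.
\end{lemma}

\begin{proof}
Choose adjacent $x<t<y$ with $x$ in the run. By Lemma~\ref{lem:convex}, no point of $(t,y]$ is in $P$. So $y$ has a neighbor $z\in P^\perp$, and $z>y$ since $z\not\sim x$. Let $\ell$ be the lower end of the run of $P^\perp$ containing $z$. Then $y<\ell$.

Let $t<m<\ell$. Then $m\notin P$, since $m\leq y$ or $m\sim z$. Also $m\notin P^\perp$, by Lemma~\ref{lem:convex} applied to $N(y)$. So $m$ has a neighbor in $P$. This neighbor is not adjacent to $z$, so it lies below $t$. On the other hand, an edge from below $t$ to above $\ell$ would give an edge between the two runs. Hence $\ell=\sigma t$. The mirror image of this argument gives a map from openings to closings that is inverse to $\sigma$, and both maps are monotone.
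\end{proof}

\begin{definition}
A cover is \emph{good} if it satisfies the following.
\begin{enumerate}
\item[(G1)] No cut is both an opening and a closing.
\item[(G2)] If a cut is an end of a run of $\psi^\pp$, where $\psi\in\Psi$, then either $\psi$ meets the cell of the run next to this cut, or that cell is thin and $\psi$ meets the next cell of the run.
\end{enumerate}
\end{definition}

\subsection{From a good cover to the line}

\begin{proposition}\label{prp:line}
If $F$ has a good cover, there is a map $g$ from the nearness frame of $\R$ to $F$ whose image meets every type, such that $g^{-1}(\psi^\perp)=g^{-1}(\psi)^\perp$ for all $\psi\in\Psi$.
\end{proposition}

\begin{proof}
If there is only one cell, then $\psi^\perp=\emptyset$ for each non-empty $\psi\in\Psi$, and it is enough that $g$ take each type on a dense set. Assume there are more cells.

\emph{Removing the ends.} If there is a last cell, continue the sequence of cells by its mirror image, without repeating that cell. In the mirrored copy, openings and closings are exchanged and rods are reflected. Do the same at a first cell, and repeat as needed to obtain a sequence indexed by $\Z$. Each rod stays within one copy of $S$, so $\sigma$ is still an order-isomorphism from closings to openings, and (G1) and (G2) persist. In particular, both kinds of cuts are unbounded in both directions. We also have the following.
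\begin{quote}
$(*)$ If $t_1,t_2$ are closings with $\sigma t_1<t_2$, some point between $\sigma t_1$ and $t_2$ has all of its neighbors in $F$ represented in the cells between $t_1$ and $\sigma t_2$.
\end{quote}
If the two rods are in one copy, any point between them will do, by the definition of $\sigma$. Otherwise take a point of the cell where the copy containing the first rod is joined to the next copy.

\emph{Placing the cells.} Give the cuts consecutive integer positions, except that the two cuts around a thin cell get the same position. We use the same symbol for a cut and its position. Assign to each cell the interval between its two cuts. Include the left endpoint iff it is an opening, and the right endpoint iff it is a closing. By (G1) these intervals partition $\R$, each run becomes a closed interval, and $\sigma t\geq t+1$. Let $g$ map each interval into the image of its cell, taking each type that occurs in the cell on a dense subset.

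\emph{Choosing the unit.} For consecutive closings $t<t'$, put $h(t)=\sigma t$ and $h(t+\frac14)=\sigma t'-\frac14$. Extend $h$ linearly to an increasing homeomorphism of $\R$. If $t(x)$ is the least closing greater than $x-\frac14$, then
\begin{equation}\label{eq:h}
h(x)\,\geq\,\sigma t(x)-\tfrac14\,>\,x .
\end{equation}
An increasing homeomorphism that moves every point to the right is conjugate to $x\mapsto x+1$ by an increasing homeomorphism. So we may take the nearness relation on $\R$ to be $h^{-1}(x)<y<h(x)$.

\emph{Verification.} Let $\psi\in\Psi$ and $Z=g^{-1}(\psi)$. A \emph{gap} is a component of the complement of the closure of $Z$. Its endpoints are integers or infinite. Consider a run $[\ell,t']$ of $\psi^\perp$, and the rods $(t,\ell)$ and $(t',\ell')$ at its ends. The cuts $t,\ell'$ are ends of runs of $\psi^\pp$, and $Z$ misses $(t,\ell')$. By (G2), $t$ and $\ell'$ are in the closure of $Z$. So $(t,\ell')$ is a gap, and it meets $Z^\perp$ exactly in $[h(t),h^{-1}(\ell')]=[\ell,t']$. Unbounded runs are treated in the same way, with infinite endpoints.

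It remains to show that a gap $(a,b)$ containing a point $x\in Z^\perp$ contains a cell of $\psi^\perp$. We have $h(a)\leq x$ and $h(x)\leq b$. Put $t_2=t(x)$. Since positions are integers, \eqref{eq:h} gives $\sigma t_2\leq b$. If $a$ is finite, put $t_1=t(a)$. Then $t_1\geq a$ and $\sigma t_1\leq x+\frac14<t_2+\frac12$, so $\sigma t_1\leq t_2$. If $a=-\infty$, take any closing $t_1$ with $\sigma t_1\leq t_2$. If the positions of $\sigma t_1$ and $t_2$ agree, these cuts enclose a thin cell, so in all cases $(*)$ applies. The cells between $t_1$ and $\sigma t_2$ occupy the open interval $(t_1,\sigma t_2)\subseteq(a,b)$, so they miss $\psi$. By $(*)$ one of them lies in $\psi^\perp$.
\end{proof}

\subsection{Finding a good cover}

We first show that a failure of (G2) produces a fold. By symmetry it is enough to consider closings.

\begin{lemma}\label{lem:defect}
Let $S$ be a cover in which (G2) fails for $\psi$ at a closing $t$. Then there are a final segment $D$ of the run, with at least two points, and points $u\in\psi$ and $c\sim u$ of $F$, such that every $y\in D$ has the following properties:
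\begin{enumerate}
\item $y$ is adjacent to all points between $y$ and $\sigma t$, and to a preimage of $u$ below $D$;
\item $u$ dominates $y$, and $y\perp c$.
\end{enumerate}
In particular, any two points of $D$ with distinct images give a fold $(u,y,y',c)$.
\end{lemma}

\begin{proof}
Each point of the run has a neighbor in $\psi$, and by Lemma~\ref{lem:convex} this neighbor lies in the run. Let $J$ be the last cell of the run that meets $\psi$, and let $D$ be the part of the run above $J$. Since (G2) fails, $D\neq\emptyset$. Let $e$ be the cut between $J$ and $D$.

Each point $z$ with $e<z<\sigma t$ is outside $\psi^\perp$, so has a neighbor in $\psi$. No point of $\psi$ lies between $e$ and $\sigma t$, and $\sigma t$ opens a run of $\psi^\perp$. So all neighbors of $z$ in $\psi$ lie below $e$. It follows that $z$ is adjacent to a point of $\psi\cap J$, and to all points between $e$ and $z$.

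A closing $e'$ with $e\leq e'<t$ would thus have $\sigma e'\geq\sigma t$, so there is none. Hence $e$ opens a run of some $A\in\clB$ that contains $D$ and misses $J$. As $D$ is not a thin cell, it has at least two points.

For $e<z<\sigma t$, consider the sets $N(f(z))\cap(\psi\setminus A)$ in $F$. They are non-empty and compact. They decrease as $z$ increases, since the neighbors of $z$ in $\psi$ lie below $e$. Let $u$ be a common point, and let $y\in D$. Then $y$ is adjacent to a preimage of $u$ below $e$, and this preimage is adjacent to all neighbors of $y$ below $e$. The other neighbors of $y$ lie between $e$ and $\sigma t$, so their images are adjacent to $u$. Thus $u$ dominates $y$. Since $u\notin A$, it has a neighbor $c\in A^\perp$. Finally, $u^\perp$ contains the non-empty set $\psi^\perp$.
\end{proof}

\begin{proposition}\label{prp:good}
$F$ has a good cover.
\end{proposition}

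\begin{proof}
\emph{Case 1: $\wF$ has no pinch.} Let $S$ be a component of $\wF$. Suppose $t$ closes a run of $P$ and opens a run of $Q$. Moving points toward $t$, we find adjacent linked points $u<t<v$ in the two cells next to $t$. The first cell is in $P\setminus Q$ and the second in $Q\setminus P$, contrary to Lemma~\ref{lem:con}. So (G1) holds.

Suppose (G2) fails at a closing $t$. Take $D,u,c$ from Lemma~\ref{lem:defect}, and distinct $y,y'\in D$. There are linked points $a,v$ with $y\leq a<t<v<\sigma t$. Lift $u$ to a neighbor of $a$ below $D$. By Lemma~\ref{lem:star}, $u$ dominates $v$, so $v\in\psi^\pp$. This contradicts Lemma~\ref{lem:rod}.

\emph{Case 2: $\wF$ has a pinch.} We use Proposition~\ref{prp:pinch}. Fix a universal point $w$. The plan is to unfold each nested band separately, and to separate the bands by copies of $w$.

Given a nested band with sides $X,Y$, reorder the sides so that each $x^\perp$ is an initial segment of $Y$ that grows with $x$. Its \emph{mirror} has sides $X+X^{\mathrm{op}}$ and $Y^{\mathrm{op}}+Y$. Two points on opposite sides are related by $\perp$ if both are in the first summands, or both are in the second summands, or their originals are related by $\perp$. For $x$ in the first summand, $x^\perp$ is an initial segment that grows with $x$. For $x$ in the second, it is a final segment that shrinks. So the mirror is a band. If two originals are adjacent in $F$, then each copy of one fails to be related by $\perp$ to some copy of the other.

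Make a list of bands as follows. For each component of the complement of $F$ that has an edge, take the band itself if it is not nested, and its mirror if it is. For each universal point $x$, take a band with one edge, both of whose ends are copies of $x$. Order the list linearly, and insert a copy of the band of $w$ immediately before and after each entry. Let $X'$ be the ordered sum of the first sides and $Y'$ that of the second sides, and put
\[
S\,=\,\cdots+X'+Y'+X'+Y'+\cdots .
\]
Let each summand be a clique. A point $a$ is adjacent to a point $b$ of the next summand iff $b$ is below $a^\perp$, where $a^\perp$ is computed in the band of $a$. There are no other edges.

The lower end of $a^\perp$ is weakly increasing in $a$, so $S$ is an umbrella order. It is connected since there is more than one band. For $a\in X'$ and $b\in Y'$, the band property shows that $a\perp b$ fails in the sum of the bands iff $b$ is below $a^\perp$ or $a$ is below $b^\perp$. It follows that the natural map $S\to F$ is a p-morphism, so $S$ is a cover.

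A box other than $\emptyset$ and $F$ is contained in some $z^\perp$. So each of its runs lies in one side of one band, and this side is bordered by copies of $w$. Hence (G1) holds at the borders of the sides. Consider a side that was not mirrored. A cut inside it is not a pinch of $\wF$, so (G1) holds there by Lemma~\ref{lem:con}, as in Case 1. A failure of (G2) would give a fold by Lemma~\ref{lem:defect}, and the band would be nested.

In a mirrored side, the boxes form a chain of convex sets that are symmetric about the middle. Openings are in the first half and closings in the second, which gives (G1). If $\psi$ missed the outermost cells of $\psi^\pp$, it would be contained in a strictly smaller box, which is impossible. This gives (G2).
\end{proof}

Now let $\phi$ be consistent with $L$. Let $F$ be a component of the canonical frame in which $\phi$ is true somewhere, and let $\Psi$ consist of the subformulas of $\phi$. Take $g$ as in Proposition~\ref{prp:line}, and give each variable $p$ the value $g^{-1}(p)$. Since $\Di\psi$ is the complement of $\psi^\perp$, induction shows that each $\psi\in\Psi$ has the value $g^{-1}(\psi)$. So $\phi$ is satisfiable in $\R$. With Proposition~\ref{prp:sound}, this proves the main result.

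\begin{theorem}\label{thm:near}
$\Logl(\R)=L$.
\end{theorem}

\section{The farness logic}

On a circle of circumference slightly more than 2, the points that are not near $x$ form a short arc around the antipode of $x$. On the line, the points that are not far from $x$ form an interval around $x$. This resemblance lets us transfer the preceding work to the farness logic.

\subsection{The axioms}

Let $G=(X,R)$ be a symmetric frame in which $R^2$ is the universal relation. Its \emph{double} $2G$ is the graph on $X\times\{0,1\}$ in which each $X\times\{i\}$ is a clique, and $(x,0)\sim(y,1)$ iff $xRy$. Define translations $\phi^0,\phi^1$ that commute with the Boolean connectives by
\[
p_k^{\,i}=p_{2k+i},\qquad(\Di\phi)^i=\Di^2\phi^i\vee\Di\phi^{1-i}.
\]
Under corresponding valuations, $\phi$ is true at $(x,i)$ iff $\phi^i$ is true at $x$. Exchanging the two copies is an automorphism, so $\phi$ is valid in $2G$ iff $\phi^0$ is valid in $G$.

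\begin{definition}
$L_>$ is the least normal logic containing KB, the formulas $p\to\Di^2p$ and $\Di^3p\to\Di^2p$, the formula
\[
\ax{Cmp}:\quad\Box^2(A\to\Box\neg A)\;\vee\;\Box^2(\Box\neg A\to A),
\]
and $\phi^0$ for each $\phi$ among $\ax{Cyc}_n,\ax{Con}_n,\ax{Claw},\ax{Side},\ax{End}_1,\ax{End}_2$.
\end{definition}

The axiom $\ax{Cmp}$ says that each box $A$ is comparable with $A^\perp$.

\begin{proposition}\label{prp:farsound}
$L_>\subseteq\Logg(\R)$.
\end{proposition}

\begin{proof}
In the farness frame of $\R$, the relation $R^2$ is universal. A box other than $\emptyset,\R$ is an interval $[a,b]$ of length at most 2, and $[a,b]^\perp=[b-1,a+1]$ has the same center. This gives $\ax{Cmp}$. It remains to show that a formula $\phi$ satisfiable in the double of this frame is satisfiable in the nearness frame.

Fix a valuation in the double. Choose $n$ so that $M=[-n,n]\times\{0,1\}$ contains $\psi$ and $\psi^\perp$ for every subformula $\psi$ for which both are non-empty. Put $k=2n+4$. On the circle $\R/2k\Z$, let points be adjacent if their distance is less than $k-1$. After rescaling, this is a p-morphic image of the nearness frame. Copy each $(x,i)\in M$ to $x+ik$. Fill the two remaining arcs with copies of points outside $M$, so that each type occurring outside $M$ is dense in both arcs.

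If $\psi$ is true somewhere outside $M$, then $\psi^\perp$ is empty in both frames. If $\psi$ is a non-empty subset of $M$, then $\psi^\perp$ is the same subset of $M$ in both. By induction, each copy satisfies the same subformulas as its original.
\end{proof}

\subsection{Completeness}

Let $G$ be a component of the canonical frame of $L_>$. Then $R^2$ is universal on $G$, and $G$ is compact. Call a subset of $2G$ admissible if both of its halves are definable. Then $2G$ is a space, and it has a universal point by Lemma~\ref{lem:univ}. The cut just above a lift of that point is a pinch, by \eqref{eq:band}. So Proposition~\ref{prp:pinch} applies to $2G$.

In $G$, a point $u$ may satisfy $u\perp u$, and then we call it \emph{looped}. We have
\begin{equation}\label{eq:cmp}
\text{if $u$ is not looped, then $y\perp y'$ for all $y,y'\in u^\perp$.}
\end{equation}
Indeed, choose a box with $y,y'\in A\subseteq u^\perp$. Then $u\in A^\perp\setminus A$, so $\ax{Cmp}$ gives $A\subseteq A^\perp$.

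Let $K$ be a component of $(G,\perp)$ that has an edge, where loops count as edges. By \eqref{eq:cmp} it has a looped point. So $K\times\{0,1\}$ is a single component of the complement of $2G$, and is a band with sides $K\times\{0\}$ and $K\times\{1\}$. We call $K$ nested if this band is.

\begin{lemma}\label{lem:loops}
If $K$ is not nested, then $(K,\perp)$ is an umbrella order in the ordering of $K\times\{0\}$.
\end{lemma}

\begin{proof}
The band has no fold. We write tuples in $K$ with the understanding that the first three entries are in one side and the last is in the other. Suppose $u\in K$ is not looped. If $u^\perp$ has distinct points $y,y'$, then $(u,y,y',u)$ is a fold by \eqref{eq:cmp}. So each such $u$ has $u^\perp=\{y\}$ for some looped $y$. If $y^\perp$ contains a looped $v\neq y$, then $(u,y,v,v)$ is a fold. Otherwise $K$ consists of $y$ and points $x$ with $x^\perp=\{y\}$, and $K$ is nested. Thus all points are looped. Each $x^\perp$ is convex and contains $x$, and this is the umbrella property.
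\end{proof}

\begin{theorem}\label{thm:far}
$\Logg(\R)=L_>$.
\end{theorem}

\begin{proof}
Let $\phi$ be true somewhere in $G$. Call a definable set $\psi$ \emph{small} if $\psi$ and $\psi^\perp$ are non-empty. By compactness, a definable set with no universal point is a finite union of small sets. Let $\Psi$ consist of the subformulas of $\phi$, together with such a decomposition of each subformula that has no universal point. Let $\clB$ consist of $\psi^\perp$ and $\psi^\pp$ for the small $\psi\in\Psi$. These boxes lie in finitely many components $K_1,\dots,K_m$.

Apply Case 2 of the proof of Proposition~\ref{prp:good} to $2G$ and the sets $\psi\times\{i\}$. Let $X_j$ be the side of the resulting band that lies over $K_j\times\{0\}$. It is mirrored exactly when $K_j$ is nested. Let $W$ be the set of points of $G$ that are in no member of $\clB$, ordered arbitrarily. It contains all the universal points. In the linear order
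\[
W+X_1+W+\dots+X_m+W
\]
each $P\in\clB$ has a single run, and (G1) and (G2) hold by that proof. Place the cells on $\R$ and define $g\colon\R\to G$ as in Proposition~\ref{prp:line}, with the first and last cells unbounded.

We claim that sending the opening of $P$ to the closing of $P^\perp$ is a well-defined, strictly increasing map that moves each position to the right. It is enough to check this within one $X_j$. In a mirrored side it is clear: the boxes are nested about the middle, $\perp$ reverses inclusion, and the middle cell is not thin.

Otherwise Lemma~\ref{lem:loops} applies. A point $x$ is above $P^\perp$ iff some $p\in P$ has $p<x$ and $p\not\perp x$. So the closing of $P^\perp$ depends only on the opening of $P$, and does so monotonically. By symmetry, the opening of $P=P^\pp$ depends only on the closing of $P^\perp$. So the map is strictly increasing. By $\ax{Cmp}$, $P$ meets $P^\perp$, so the opening is below the closing. If their positions agree, they enclose one point $y$, which is least in $P$ and greatest in $P^\perp$. Then $y^\perp=\{y\}$, so $K_j=\{y\}$ is nested, a contradiction. The claim follows.

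Extend this map to an increasing homeomorphism $h$ of $\R$ with $h(x)>x$ for all $x$. After conjugating, we may take the farness frame to be given by $x\perp y$ iff $h^{-1}(x)\leq y\leq h(x)$. Let $\psi\in\Psi$ and $Z=g^{-1}(\psi)$. If $\psi$ is small, then by (G2) the infimum and supremum of $Z$ are the ends of $\psi^\pp$. Hence
\[
Z^\perp=[h^{-1}(\sup Z),\,h(\inf Z)]=g^{-1}(\psi^\perp).
\]
If $\psi$ has a universal point, then $Z$ is unbounded, and $Z^\perp$ and $\psi^\perp$ are both empty. Any other $\psi$ is a finite union of small members of $\Psi$, and $Z^\perp=g^{-1}(\psi^\perp)$ follows by intersecting. As before, induction shows that $\phi$ is satisfiable in $\R$. Proposition~\ref{prp:farsound} gives the other inclusion.
\end{proof}

\section{Further properties of the nearness logic}

\subsection{The number of variables}

The infinite list of axioms cannot be replaced by a finite one. We use the method of Maksimova, Skvortsov and Shehtman \cite{MSS}, which was applied to the farness logic in \cite{AGHSW}.

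\begin{theorem}\label{thm:nfa}
No set of formulas in finitely many variables axiomatizes $\Logl(\R)$.
\end{theorem}

\begin{proof}
Fix $n$, and let $m>2^n$. Let $F$ be the graph with $m$ pairs of points in which each point is adjacent to every point except its partner. It is connected, is the union of two cliques, and has no universal point. By Lemma~\ref{lem:univ} it does not validate $L$. We show that it validates every formula of $\Logl(\R)$ in $n$ variables.

A valuation of $n$ variables divides $F$ into at most $2^n$ classes. As long as some class has exactly one unmarked point, mark that point and its partner. Each step exhausts a class, so the process stops with some pair unmarked. Now identify the unmarked points within each class. Every set of at least two points meets every ball, so the quotient map is a p-morphism, and it respects the valuation. The quotient consists of the marked pairs and at least one universal point.

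This quotient is a p-morphic image of $\R$. Choose distinct $t_i\in(0,1)$, one for each marked pair. Send $t_i+2\Z$ to one member of the pair and $t_i+1+2\Z$ to the other. Send the remaining reals to the universal points, each with a dense preimage. So every formula of $\Logl(\R)$ in these variables is true under the given valuation.
\end{proof}

\subsection{The finite model property}

The farness logic of $\R$ lacks the finite model property \cite{AGHSW}. The nearness logic behaves differently.

\begin{proposition}
$\Logl(\R)$ has the finite model property and is coNP-complete.
\end{proposition}

\begin{proof}
Let $\phi$ be true at 0, with $k$ subformulas and modal depth $d$. The components of a set $\Di\psi$ have length at least 2, so it has at most $2d+4$ boundary points in $[-d,d]$. Let $T$ consist of the integer translates of 0 and of these boundary points, for all subformulas $\Di\psi$. Call the points of $T$, and the open intervals between them, \emph{pieces}. Two pieces are adjacent if they contain adjacent points. Since $T+1=T$, each point of one is then adjacent to a non-empty relatively open subset of the other.

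Identify pieces modulo $2d+2$, and replace each open piece by $k$ mutually adjacent copies. The result is a finite p-morphic image of $\R$ of size polynomial in $k$. It is determined by $k$, $d$ and $|T\cap[0,1)|$. For each piece in $[-d,d]$, let its copies carry the values of the variables at points of the piece, including a witness for each subformula that is true somewhere in it. Each subformula $\Di\psi$ is constant on these pieces. By induction, a subformula of depth $j$ keeps its truth value at the copies of pieces in $[j-d,d-j]$. So $\phi$ is satisfied in this frame. Guessing the three numbers and a valuation shows that satisfiability is in NP, and hardness is inherited from classical logic.
\end{proof}

\subsection{The rationals, and other radii}

It is proved in \cite{AGHSW} that $\Logl(\Q)$ is strictly contained in $\Logl(\R)$. This inclusion, Proposition~\ref{prp:sound} and Theorem~\ref{thm:near} show that connectedness accounts for the whole difference.

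\begin{corollary}
$\Logl(\R)=\Logl(\Q)+\{\ax{Con}_n\mid n\geq1\}$.
\end{corollary}

We also obtain an axiomatization in a language with many radii, of the kind considered in \cite{WZ}.

\begin{corollary}
The logic of $\R$ with modalities $\Di_{<a}$ for all positive rationals $a$ is axiomatized by the axioms of $L$ for each modality, together with $\Di_{<a}\Di_{<b}\,p\leftrightarrow\Di_{<a+b}\,p$.
\end{corollary}

\begin{proof}
These formulas are valid. The radii in a given formula are integer multiples of one rational $\varepsilon$, so the formula is provably equivalent to one that uses only $\Di_{<\varepsilon}$. Rescale and apply Theorem~\ref{thm:near}.
\end{proof}

\section{Conclusions}

We have determined the laws of nearness and of farness on the real line.

\medskip
\noindent\textbf{The nearness logic}
\begin{enumerate}
\item[(1)] It is axiomatized over KTB by $\ax{Cyc}_n$, $\ax{Con}_n$, $\ax{Claw}$, $\ax{Side}$, $\ax{End}_1$ and $\ax{End}_2$.
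\item[(2)] Every axiomatization of it uses infinitely many variables.
\item[(3)] It has the finite model property and is coNP-complete.
\item[(4)] It is the nearness logic of $\Q$ extended by the formulas $\ax{Con}_n$.
\end{enumerate}

\noindent\textbf{The farness logic}
\begin{enumerate}
\item[(1)] It is axiomatized over KB by the translated nearness axioms, two axioms for $\Di^2$, and $\ax{Cmp}$.
\end{enumerate}

\noindent\textbf{Directions for further study.} Propositions~\ref{prp:pca} and~\ref{prp:round} do not use connectedness of intervals, so they apply to the rationals as well. There, however, two boxes can abut at an irrational cut, and our construction of a model would have to be changed.

\begin{problem}
Axiomatize $\Logl(\Q)$ and $\Logg(\Q)$.
\end{problem}

The nearness modality sees only a bounded part of the line, while the languages of \cite{WZ,HS} also have a universal modality and topological closure.

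\begin{problem}
Extend Theorem~\ref{thm:near} to these languages.
\end{problem}

\end{document}
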